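\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Straightening near geometrically finite polynomials]{Continuity and discontinuity of straightening maps near geometrically finite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

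\begin{document}

\begin{abstract}
Inou proved that straightening maps of non-disjoint type are discontinuous near Misiurewicz parameters. We give a necessary and sufficient condition for continuity near a geometrically finite parameter: no two interacting critical points may both avoid the attracting basins. We also locate individual discontinuities. One occurs at every such parameter where a non-degenerate parabolic cycle attracts two critical points whose Fatou coordinates do not differ by a rational number. For non-hyperbolic combinatorics we need a mild additional hypothesis. As an application, straightening is discontinuous on some curves $\Per_1(\mu)$ of cubic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The small copies of the Mandelbrot set are homeomorphic to the whole set because straightening is continuous for quadratic-like families \cite{DH}. In degree $d\ge3$, the role of a small copy is played by the set $\cR=\cR(\lambda_0)$ of monic centered polynomials that are renormalizable with the combinatorics of a post-critically finite $d$-invariant rational lamination $\lambda_0$. Inou and Kiwi \cite{IK} defined an injective straightening map
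\[
 \chi:\cR\to\cC(T),
\]
where $\cC(T)$ is the connectedness locus over the mapping schema $T=(|T|,\sigma,\delta)$ of $\lambda_0$. It is bijective when $\lambda_0$ is hyperbolic and primitive \cite{SW}. Throughout, $T$ is nonempty and $\lambda_0$ is not the trivial relation, for which $\chi$ is the identity.

Inou \cite{In2} proved that, unless $T$ is of disjoint type, $\chi$ is continuous on no neighborhood of a Misiurewicz parameter. This leaves two problems. Near which parameters is $\chi$ continuous? At which individual parameters does continuity fail? We study both for geometrically finite parameters.

A map $f\in\cR$ has a small filled Julia set $K_f(w)$ for each $w\in|T|$. A critical point is \emph{inner} if it lies in one of these sets, and \emph{outer} otherwise. Outer critical points are preperiodic, and there are none if $\lambda_0$ is hyperbolic. Critical points are always counted with multiplicity.

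\begin{defn}
Let $f\in\cR$.
\begin{enumerate}
\item We call $f$ \emph{regular} if it is geometrically finite (every critical point in $J(f)$ is preperiodic) and
\begin{equation}\tag{$*$}\label{star}
\text{no outer critical orbit contains an inner critical point or a parabolic point.}
\end{equation}
For hyperbolic $\lambda_0$, regular just means geometrically finite.
\item A critical point is \emph{free} if it is not attracted to an attracting or superattracting cycle. Two free critical points $c\in K_f(w)$ and $c'\in K_f(w')$ form an \emph{interacting pair} if $w$ is $\sigma$-periodic and $\sigma^n(w')=w$ for some $n\ge0$.
\item Let $c,c'$ be critical points attracted by the same cycle of parabolic petals. Follow both orbits into one petal, and let $\Delta$ be the difference of their attracting Fatou coordinates. We call $e^{2\pi i\Delta}$ a \emph{critical ratio}. It equals $1$ exactly when $c$ and $c'$ have the same grand orbit.
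\end{enumerate}
\end{defn}

A parabolic cycle is \emph{non-degenerate} if it has only one cycle of petals.

\begin{mthm}
Let $f\in\cR$ be regular.
\begin{enumerate}
\item The map $\chi$ is continuous on some neighborhood of $f$ if and only if $f$ has no interacting pair. The ``if'' part holds for every $f\in\cR$.
\item If all critical ratios of $f$ equal $1$, then $\chi$ is continuous at $f$. If some critical ratio at a non-degenerate parabolic cycle is not a root of unity, then $\chi$ is discontinuous at $f$.
\end{enumerate}
\end{mthm}

A Misiurewicz map has an interacting pair exactly when $T$ is not of disjoint type, so (i) contains Inou's theorem. (For non-hyperbolic $\lambda_0$, one first moves the Misiurewicz map off the algebraic set where \eqref{star} fails, as in \cite[\S9.3]{In2}.) Part (i) also applies when there are attracting or parabolic cycles, and it bounds the discontinuity locus from both sides.

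\begin{cor}\label{cor-closure}
Let $\mathcal D\subset\cR$ be the set of discontinuity points of $\chi$, let $\mathcal I$ be the closed set of maps with an interacting pair, and let $\mathcal I_{\rm reg}$ be the set of regular maps in $\mathcal I$. Then, with closures taken in $\cR$,
\[
 \overline{\mathcal I_{\rm reg}}\subset\overline{\mathcal D}\subset\mathcal I .
\]
\end{cor}

The argument of \cite{In2} needs two complex parameters, and Inou asks there whether discontinuity can occur in a dynamically defined complex one-parameter family. It can. Let $\Per_1(\mu)$ be the curve of cubic polynomials with a fixed point of multiplier $\mu$.

\begin{cor}\label{cor-curve}
Let $d=3$, and let $\lambda_0$ be hyperbolic and not of disjoint type. There is $\mu$ with $|\mu|>1$ such that the restriction of $\chi$ to $\cR\cap\Per_1(\mu)$ is discontinuous.
\end{cor}

The first discontinuous straightening map is due to Douady and Hubbard \cite{DH}. According to \cite{In2}, Epstein \cite{Ep} found discontinuities on the boundary of the main hyperbolic component, and his result extends to hyperbolic components with two critical points in one basin. His proof uses \'Ecalle--Voronin invariants, and the idea of comparing these invariants in Section~\ref{sec-horn} is his. We know his unpublished manuscript only through \cite{In2}, and Theorem~\ref{thm-key} may overlap with it. Inou and Mukherjee \cite{IM1,IM2} proved discontinuity in anti-holomorphic and real families. They too pass from a local conjugacy of parabolic germs to a global correspondence, by means of \cite{In1}.

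We do not obtain a complete description of $\mathcal D$. The following cases remain open.

\begin{question}
\begin{enumerate}
\item What happens at a regular map not covered by part (ii), that is, when the critical ratios different from $1$ are roots of unity or belong to degenerate cycles?
\item Is $\chi$ continuous at maps with a Siegel disk or an invariant line field and no parabolic cycle?
\item Is $\mathcal I_{\rm reg}$ dense in $\mathcal I$? This would give $\overline{\mathcal D}=\mathcal I$.
\end{enumerate}
\end{question}

The proof has four steps. First, we show that $\cR$ is locally the connectedness locus of an analytic family (Section~\ref{sec-local}). This lets us perturb a prescribed map inside $\cR$. Secondly, we perturb a parabolic cycle into an attracting one. Straightening preserves Koenigs coordinates, and if $\chi$ is continuous this forces two polynomials of different degrees to have the same horn map, which is impossible (Sections~\ref{sec-implosion} and~\ref{sec-horn}). Thirdly, we prove the continuity statements (Section~\ref{sec-conti}). Finally, we release critical relations one at a time to construct the required perturbations (Section~\ref{sec-perturb}).

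\section{Renormalizations near a given polynomial}\label{sec-local}

We use the terminology of \cite{IK} and \cite[\S6]{In2}. In particular, $\cC(\lambda_0)$ is the set of $g\in\cC(d)$ whose rational lamination $\lambda_g$ contains $\lambda_0$. A \emph{gap} is an infinite $\lambda_0$-unlinked class, and the vertices of $T$ are the critical gaps. A \emph{leaf} is a pair of distinct $\lambda_0$-equivalent angles. The complementary intervals of the closure of a gap $L$ are bounded by leaves, its \emph{boundary leaves}. We write $dL$ for the image of $L$. Summing over critical gaps and critical classes, we have
\begin{equation}\label{eq-degree}
 \sum(\delta(\cdot)-1)=d-1 .
\end{equation}

Let $\cG$ be the finite set of gaps in the forward orbits of critical gaps. Every gap eventually falls into $\cG$. Let $f\in\cR$. Inserting the intermediate iterates into its renormalization, we obtain disks $U_L\supset K_f(L)$ for $L\in\cG$ with the following property. The component $U_L'$ of $f^{-1}(U_{dL})$ containing $K_f(L)$ is compactly contained in $U_L$ and is mapped with degree $\delta(L)$.

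The same disks $U_L$ define a polynomial-like map for every $g$ near $f$, which we call the \emph{continuation}. Its filled Julia sets $C_g(L)$ are upper semicontinuous in $g$. The notation $K_g(L)$ is reserved for the fibers of $g\in\cC(\lambda_0)$.

\begin{lem}\label{lem-crit}
An inner critical point of $f\in\cR$ lies in $K_f(L)$ for only one $L\in\cG$. The outer critical points are the landing points of the critical classes, and they lie in no $K_f(L)$ with $L\in\cG$.
\end{lem}

\begin{proof}
Let $c\in K_f(L)$ be critical of local degree $e$, and let a leaf $\{\theta,\theta'\}$ land at $c$. The $e$ lifts of $R_f(d\theta)$ landing at $c$ cut the plane into $e$ sectors. Each sector meets $K_f(L)$, because near $c$ this set is the full preimage of $K_f(dL)$.

If $d\theta=d\theta'$, then $K_f(L)$ meets both sides of the leaf, which is impossible. So no critical class lands at $c$. If $d\theta\ne d\theta'$, then one of the sectors lies on one side of the leaf, so the leaf does not separate two fibers through $c$. Distinct fibers are separated by a leaf landing at any common point, so $L$ is unique. By \eqref{eq-degree}, the critical classes account for all remaining critical points.
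\end{proof}

\begin{lem}\label{lem-tails}
Let $f\in\cR$. There is $\varepsilon>0$ such that the following hold for all $g\in\cC(d)$ near $f$ and all $L\in\cG$.
\begin{enumerate}
\item For $t\in\overline L$, the tail of $R_g(t)$ of potential at most $\varepsilon$ lies in $U_L'$ and accumulates only on $C_g(L)$. Every lift of such a tail by the continuation is part of such a tail.
\item If $g\in\cC(\lambda_0)$, then $K_g(L)=C_g(L)$. In particular $g\in\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $f$, the rays with angles in $\overline L$ accumulate uniformly on $K_f(L)$. This determines $\varepsilon$. For $g$ near $f$, their segments of potential in $[\varepsilon/d,\varepsilon]$ still lie in $U_L'$. Each deeper segment starts in $U_L'$ and is a lift of a segment in $U_{dL}$, so by induction it lies in $U_L'$. Hence the accumulation points never escape under the continuation. An angle in $\overline{dL}$ has at least $\delta(L)$ preimages in $\overline L$, and these give all the lifts.

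(ii) Remove finitely many complementary intervals of $\overline L$, so that the equipotential arcs of level $\varepsilon$ over the remaining angles lie in $U_L'$. These arcs and the tails of the corresponding boundary leaves enclose $K_g(L)$. Thus $K_g(L)\subset U_L'$ for every $L$, and so $K_g(L)\subset C_g(L)$. Conversely, the landing points of rational rays with angles in $\overline L$ lie in $K_g(L)$. By (i) they are backward invariant, hence dense in $\partial C_g(L)$. Since $K_g(L)$ is full, it contains $C_g(L)$.
\end{proof}

\begin{prop}\label{prop-local}
Let $f\in\cR$ satisfy \eqref{star}, and let $g$ be close to $f$. Assume that
\begin{itemize}
\item no critical point of the continuation escapes, and
\item whenever $c$ is outer and $x=f^k(c)$ is periodic, $g^k$ maps all critical points near $c$ to the periodic point near $x$.
\end{itemize}
Then $g\in\cR$.
\end{prop}

\begin{proof}
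Clearly $g\in\cC(d)$. Call a leaf \emph{joined} if its two rays for $g$ land together. By Lemma~\ref{lem-tails}, it suffices to show that all leaves are joined.

Let $c$ be outer and $x=f^k(c)$ periodic. By \eqref{star}, $x$ is repelling, and $g^k$ has only one critical value near $x$ coming from a neighborhood of $c$. By the Riemann--Hurwitz formula, the orbit of $c$ persists with its local degrees. The rays landing at $x$ persist \cite[Lemma~B.1]{GM}, and therefore so do those landing on the orbit of $c$. In particular, leaves which land for $f$ at outer critical points are joined.

\emph{Step 1: boundary leaves of $L\in\cG$.} The rational rays with angles in $\overline L$ define prime ends of the connected set $C_g(L)$. By Lemma~\ref{lem-tails}(i), these prime ends are backward invariant under the expanding external map, so they are dense. No such ray lies between the two rays of a boundary leaf. Hence these two rays define the same prime end. The leaf is therefore joined, and its \emph{wake}, the open sector facing away from $L$, is disjoint from $C_g(L)$.

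\emph{Step 2: if the image of a leaf $\{\theta,\theta'\}$ is a joined leaf, then $\{\theta,\theta'\}$ is joined.} We may assume that it does not land, for $f$, at an outer critical point. We introduce a connected \emph{cut} for each critical gap and each outer critical point.
\begin{itemize}
\item For a critical gap $w$, choose an irrational $t_w\in dw$, and let $\Theta_w$ be its $\delta(w)$ preimages in $w$. The cut is the union of $C_g(w)$ and the $g$-rays with angles in $\Theta_w$.
\item For an outer critical point $c$, choose a rational ray $R_f(t_c)$ landing at $f(c)$, and let $\Theta_c$ be the angles of its lifts landing at $c$. The cut is the closure of the union of the $g$-rays with these angles.
\end{itemize}
The sets $\Theta$ are pairwise unlinked and $\sum(\#\Theta-1)=d-1$. So two distinct angles with the same image, lying in no $\Theta$, are separated by some $\Theta$. The pair $\{\theta,\theta'\}$ is disjoint from and unlinked with every $\Theta$.

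Let $\gamma'$ be the curve formed by the rays of angles $d\theta,d\theta'$ and their landing point. The image of each cut misses one of the two open sectors bounded by $\gamma'$. For $\Theta_c$ this is clear. For $\Theta_w$ it follows from Step 1, since one sector lies in a wake of $dw$.

Let $x$ be the landing point of $R_g(\theta)$. Choose a ray $R_g(\theta'')$ landing at $x$ with $d\theta''=d\theta'$, and let $\gamma$ be the curve formed by these two rays and $x$. The choice is unique if $x$ is not critical. If $x$ is critical, it lies on only one cut, by Lemma~\ref{lem-crit} and upper semicontinuity. We then take $\theta''$ next to $\theta$, across a lift of a sector that misses the image of this cut.

The angle $\theta''$ is rational, so it is in no $\Theta_w$. Suppose $\theta''\in\Theta_c$. Then $x$ is the continuation of $c$, and $R_f(d\theta)$ lands at $f(c)$. All lifts of this ray at $c$ persist, so $R_f(\theta)$ is one of them, contrary to assumption.

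Thus each cut meets $\gamma$ at most in $x$, and near $x$ it misses one side of $\gamma$. Being connected, it lies in one closed sector of $\gamma$. So $\{\theta,\theta''\}$ is unlinked with every $\Theta$, and $\theta''=\theta'$.

\emph{Step 3: the remaining leaves.} By now the boundary leaves of all gaps are joined, and so are the leaves of all precritical classes. Let $f_0$ be the post-critically finite polynomial with $\lambda_{f_0}=\lambda_0$ \cite{Ki,IK}. Let $\theta,\theta'$ be consecutive angles of a nontrivial class, landing at $x$. Take a regulated arc in $K(f_0)$ from $x$ into the sector $(\theta,\theta')$.

If the arc starts in a Fatou component, then $\{\theta,\theta'\}$ is a boundary leaf. Otherwise, arbitrarily near $x$, it enters a Fatou component or passes through a precritical point. Indeed, by expansion, no regulated arc in $J(f_0)$ is mapped injectively by all iterates. At each such point a joined leaf crosses the arc. These leaves converge to $\{\theta,\theta'\}$, because $J(f_0)$ is locally connected. Since $\lambda_g$ is closed \cite{Ki}, the leaf $\{\theta,\theta'\}$ is joined.
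\end{proof}

We also need the compactness lemma of Douady and Hubbard \cite[\S II.7]{DH}; see \cite[Lemma~7.1]{In2}.

\begin{lem}\label{lem-limit}
Let $f\in\cR$ and $P=\chi(f)$. There are a hybrid conjugacy $\psi$ from the renormalization of $f$ to $P$ and a constant $K$ with the following property. Every sequence $f_n\to f$ in $\cR$ has a subsequence along which $\chi(f_n)\to P_\infty$ and $K$-quasiconformal hybrid conjugacies $\psi_n$ converge uniformly to a conjugacy $\psi_\infty$ onto $P_\infty$. The limit respects external markings. If $P_\infty=P$, then $\psi_\infty=\psi$ off the interior of the filled Julia set.
\end{lem}

For the last two assertions, recall the construction. Off the filled Julia set, $\psi_n$ is a tubing followed by the inverse B\"ottcher map of $\chi(f_n)$. The tubing depends continuously on the map, and by Lemma~\ref{lem-tails} so do the fundamental segments of the marking rays.

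\section{Parabolic implosion}\label{sec-implosion}

Let $F$ be a polynomial with a non-degenerate parabolic fixed point at $0$. Thus
\[
 F'(0)=e^{2\pi ip/q},\qquad R(z):=F^q(z)=z+az^{q+1}+\cdots,\quad a\ne0 .
\]
Fix a component $B$ of the immediate basin and an attracting Fatou coordinate $\Phi:B\to\C$ for $R$. Put $W=e^{2\pi i\Phi}$.

Let $\Psi:\C\to\C$ be the extended inverse of a repelling Fatou coordinate, so that $\Psi(\zeta+1)=R(\Psi(\zeta))$. We choose the repelling petal and the normalization so that $\Psi(\zeta)\in B$ and $\Phi(\Psi(\zeta))=\zeta+o(1)$ as $\im\zeta\to+\infty$. The \emph{horn map} is the germ at $0$ defined by
\[
 h(e^{2\pi i\zeta})=W(\Psi(\zeta)).
\]
We write $h(w)=we^{A(w)}$ with $A(0)=0$. On any given disk $|w|\le M$, the map $H_\Lambda(w)=h(\Lambda w)$ is a contraction when $\Lambda\neq0$ is small. Its Koenigs coordinate is
\begin{equation}\label{eq-koenigs}
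 \phi_\Lambda(w)=\lim_{j\to\infty}\Lambda^{-j}H_\Lambda^j(w)
 =w\exp\sum_{j\ge0}A\bigl(\Lambda H_\Lambda^j(w)\bigr).
\end{equation}

\begin{defn}
Fix $q'$ with $pq'\equiv-1\pmod q$, and let $0<|\Lambda|<1$. A sequence $F_n\to F$ \emph{has phase $\Lambda$} if $F_n$ has a fixed point $x_n\to0$ of multiplier $\rho_n=e^{2\pi i(p/q+\epsilon_n)}$, where $\epsilon_n\to0$, $\re\epsilon_n>0$ and
\[
 \exp2\pi i\Bigl(\frac{q'}q-\frac1{q^2\epsilon_n}\Bigr)=\Lambda .
\]
\end{defn}

Such $\epsilon_n$ exist for every $\Lambda$, and $x_n$ is then attracting. The next theorem is due to Douady, Lavaurs and Shishikura \cite{Sh}. For general $q$, including the value of the phase, we follow Kapiamba \cite[\S2]{Ka}.

\begin{thm}\label{thm-implosion}
Let $F_n\to F$ have phase $\Lambda$. For large $n$ there is a conformal Fatou coordinate $\Phi_n$ for $F_n^q$, mapping a petal $\mathcal P_n$ onto a wide vertical strip, such that the following hold.
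\begin{enumerate}
\item $\Phi_n^{-1}(\zeta)\to x_n$ as $\im\zeta\to+\infty$. Extended by the dynamics, $\Phi_n\to\Phi$ locally uniformly on $B$.
\item There are $r>0$, depending only on $F$, and maps $h_n\to h$ on $\{|w|<r\}$ with $h_n(0)=0$ and $h_n'(0)=1$. If $z\in\mathcal P_n$ has coordinate $w=e^{2\pi i\Phi_n(z)}$ with $|\Lambda w|<r$, then its $F_n$-orbit returns to $\mathcal P_n$ at a point with coordinate $h_n(\Lambda w)$.
\end{enumerate}
\end{thm}

Let $\kappa_n$ be a Koenigs coordinate of $F_n$ at $x_n$. Consider the multivalued function $u\mapsto\exp(\log u/(q\epsilon_n))$. Changing the branch of the logarithm multiplies it by a power of $\Lambda^{q}$, and replacing $u$ by $\rho_nu$ multiplies it by $\Lambda^{-p}$. It therefore defines a homomorphism
\[
 \iota_n:\C^*/\rho_n^{\Z}\to\C^*/\Lambda^{\Z},
\]
which depends only on $\epsilon_n$.

\begin{lem}\label{lem-koenigs}
Let $E\subset B$ be compact, and let $\Lambda$ be small in terms of $F$ and $E$. If $F_n\to F$ has phase $\Lambda$, then $E$ lies in the immediate basin of $x_n$ for large $n$. If $z_n\to z$ and $z_n'\to z'$ in $E$, then
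\[
 \iota_n\Bigl(\frac{\kappa_n(z_n)}{\kappa_n(z_n')}\Bigr)\longrightarrow
 \frac{\phi_\Lambda(W(z))}{\phi_\Lambda(W(z'))}\quad\text{in }\C^*/\Lambda^{\Z}.
\]
\end{lem}

\begin{proof}
Enlarge $E$ to a continuum meeting the petals, and choose $M>\max_E|W|$. For small $\Lambda$, the return map $H_n(w)=h_n(\Lambda w)$ is a univalent contraction of $\{|w|\le M\}$. Its Koenigs coordinate $\phi_n$ converges to $\phi_\Lambda$. So $E$ and the upper end of $\mathcal P_n$ lie in a connected set attracted to $x_n$. This proves the first claim.

Near the upper end, $|F_n^q(z)-z|$ is much smaller than $|z-x_n|$. By Koebe's theorem, the image under $\Phi_n^{-1}$ of a horizontal unit segment does not wind around $x_n$. Hence $\log\kappa_n$ increases by exactly $2\pi iq\epsilon_n$ along it. So $\xi=\exp(\log\kappa_n/(q\epsilon_n))$ is a nonvanishing holomorphic function of $w$ on a punctured disk, with winding number one. Write $\xi=\phi_ne^{u}$.

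The class of $\xi$ modulo $\Lambda^\Z$ is $\iota_n(\kappa_n)$, which is constant on orbits. Thus $u\circ H_n-u$ is constant. Expanding $u$ in a Laurent series in $\phi_n$, we see that $u$ is constant. Therefore $\iota_n(\kappa_n(z))$ is a fixed multiple of the class of $\phi_n(e^{2\pi i\Phi_n(z)})$. This holds first near the upper end, and then on $E$ by iteration. The limit follows.
\end{proof}

\section{Continuous straightening maps and horn maps}\label{sec-horn}

The first result is a parabolic version of Inou's extension theorem \cite{In1}, and its proof follows his idea.

\begin{prop}\label{prop-rigid}
Let $F$ and $\tilde F$ be as in Section~\ref{sec-implosion}. Let $\psi:B\to\tilde B$ be a conformal conjugacy from $R$ to $\tilde R$, and normalize so that $\tilde\Phi\circ\psi=\Phi$. If $h=\tilde h$, then $\deg R=\deg\tilde R$.
\end{prop}

\begin{proof}
For large $\im\zeta$ we have $\tilde\Phi(\psi(\Psi(\zeta)))=\tilde\Phi(\tilde\Psi(\zeta))$. Points with the same Fatou coordinate have the same image under a high iterate. Hence $\psi\circ\Psi=\tilde\Psi$ on some open set, and so on the whole component $D$ of $\Psi^{-1}(B)$ that contains an upper half-plane.

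We claim that $\Psi(D)$ contains every $z\in B$ off the postcritical set, which is discrete in $B$. Take a disk $O\subset B$ avoiding that set and containing $z$ and a point $\Psi(\zeta_0)$ with $\im\zeta_0$ large. The inverse branches of $R^j$ on $O$ sending $\Psi(\zeta_0)$ to $\Psi(\zeta_0-j)$ take values in $B$. By Hurwitz's theorem they converge to $0\in\partial B$. So they eventually map any compact subset of $O$ into the repelling petal. Since $D+1=D$, the claim follows.

Let $X$ be the Riemann surface whose points are the irreducible germs of curves in $\C^2$ parametrized by $(\Psi,\tilde\Psi)$ near points of $\C$. There is a holomorphic surjection $\C\to X$, and the coordinate projections $\pi,\tilde\pi:X\to\C$ are nonconstant. So $X$ is $\C$ or $\C^*$. The map $(R,\tilde R)$ induces $G:X\to X$ with
\[
 \pi\circ G=R\circ\pi,\qquad\tilde\pi\circ G=\tilde R\circ\tilde\pi .
\]
The fibers of $G$ have at most $\deg R\cdot\deg\tilde R$ points, so $G$ is rational. By the claim, $X$ contains the graph of $\psi$ over $B$ minus a discrete set. Since $R$ is not injective on $B$, we get $\deg G\ge2$. Thus every puncture of $X$ is a superattracting fixed point of $G^2$.

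Suppose $\pi$ has an essential singularity at a puncture. Then the closed, completely invariant set $\pi^{-1}(K(R))$ has points arbitrarily near it. Near a superattracting fixed point, the closure of a grand orbit contains the equipotential through each of its points. So $\pi$ is bounded on a sequence of curves shrinking to the puncture, which contradicts the maximum principle. Hence $\pi$ is rational, and likewise $\tilde\pi$. It follows that $\deg R=\deg G=\deg\tilde R$.
\end{proof}

Now let $f\in\cR$, not necessarily regular, have a non-degenerate parabolic cycle of period $s$. Its basin contains an inner critical point, so the cycle has a point in $K_f(w)$ for some periodic $w\in|T|$. Translate this point to $0$. Any periodic fiber containing $0$ contains all the petals at $0$, so there is only one such fiber. Hence $F=f^s$ preserves $K_f(w)$.

Let $\psi$ be as in Lemma~\ref{lem-limit}, and let $\tilde F$ be the iterate of $P=\chi(f)$ on the fiber over $w$ that corresponds to $F$. Then
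\[
 \deg\tilde F=\prod_{j<s}\delta(d^jw)<d^s=\deg F .
\]
Indeed, equality would make $w$ a totally invariant gap, hence dense, and $\lambda_0$ would be trivial. Normalize $\tilde\Phi\circ\psi=\Phi$. By Proposition~\ref{prop-rigid} we have $h\ne\tilde h$, so there is $k\ge1$ with
\[
 A(w)-\tilde A(w)=bw^k+O(w^{k+1}),\qquad b\ne0 .
\]
We say that $f_n\to f$ has phase $\Lambda$ if $f_n^s\to F$ does.

\begin{thm}\label{thm-key}
Suppose that some critical ratio of this cycle is not a $k$-th root of unity. Then for all sufficiently small $\Lambda\ne0$, no sequence $f_n\to f$ in $\cR$ of phase $\Lambda$ satisfies $\chi(f_n)\to\chi(f)$.
\end{thm}

\begin{proof}
Let $c,c'$ be the two critical points. Choose iterates $z,z'\in B$ of them, and put $v=W(z)$ and $v'=W(z')$. Then $v^k\ne v'^k$.

Suppose such sequences exist for phases $\Lambda_j\to0$. Let $\psi^{(j)}$ be the corresponding limits from Lemma~\ref{lem-limit}. They are uniformly quasiconformal and equal $\psi$ off the interior of the filled Julia set. By Lemma~\ref{lem-koenigs}, a given compact subset of the parabolic basin of the renormalization lies in an attracting basin of the renormalization of $f_n$, once $j$ and then $n$ are large. So every limit of the $\psi^{(j)}$ is conformal on each component of the parabolic basin. It agrees with $\psi$ on the boundary of that component, and hence inside. Since $\psi^{(j)}$ maps critical points to critical points of $P$, for large $j$ it agrees with $\psi$ at $c$ and $c'$, and therefore at $z$ and $z'$.

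Fix such a $j$ and write $\Lambda=\Lambda_j$. The hybrid conjugacy $\psi_n$ is conformal on the basin of $x_n$, so it preserves the multiplier and the Koenigs coordinate. Thus the corresponding iterates of $\chi(f_n)$ converge to $\tilde F$ with the same $\epsilon_n$, and
\[
 \frac{\kappa_n(z)}{\kappa_n(z')}=\frac{\tilde\kappa_n(\psi_n(z))}{\tilde\kappa_n(\psi_n(z'))}.
\]
We have $\psi_n(z)\to\psi(z)$ and $\psi_n(z')\to\psi(z')$. Applying Lemma~\ref{lem-koenigs} to both sides gives
\begin{equation}\label{eq-ratio}
 \frac{\phi_\Lambda(v)}{\phi_\Lambda(v')}=\frac{\tilde\phi_\Lambda(v)}{\tilde\phi_\Lambda(v')}
\end{equation}
modulo $\Lambda^\Z$. Both sides tend to $v/v'$ as $\Lambda\to0$, so \eqref{eq-ratio} is an equality for large $j$.

On the other hand, the terms with $j\ge1$ in \eqref{eq-koenigs} contribute $O(\Lambda^{k+1})$ to $\log(\phi_\Lambda/\tilde\phi_\Lambda)$. Hence
\[
 \log\frac{\phi_\Lambda(v)}{\tilde\phi_\Lambda(v)}-\log\frac{\phi_\Lambda(v')}{\tilde\phi_\Lambda(v')}
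 =b\,(v^k-v'^k)\,\Lambda^k+O(\Lambda^{k+1}).
\]
This is nonzero for small $\Lambda\ne0$, a contradiction.
\end{proof}

\begin{rem}
The restriction on the ratio cannot be removed by this method. If $h$ and $\tilde h$ both commute with the rotation by $v/v'$, then \eqref{eq-ratio} holds for every small $\Lambda$.
\end{rem}

\section{Continuity of straightening maps}\label{sec-conti}

We recall two standard tools. The first is the theory of stability; see \cite{MSS}, \cite[Ch.~II]{DH} and \cite[Ch.~4]{Mc1}. An analytic family of polynomial-like maps is \emph{stable} at a parameter if its Julia set moves holomorphically nearby. This holds if and only if the parameter is not in the closure of the parameters with a non-persistent indifferent cycle. In a stable family, critical points on the Julia set follow the motion.

The second is the deformation theory of McMullen and Sullivan \cite[\S\S6--7]{MS}.
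\begin{itemize}
\item The Teichm\"uller space of a polynomial maps holomorphically, with discrete fibers, onto its quasiconformal class. It is a product of factors coming from the Julia set and from the cycles of Fatou components.
\item Its dimension is $n_{AC}+n_{LF}-n_P$. Here $n_{AC}$ counts foliated equivalence classes of critical points in the Fatou set with infinite orbit, $n_{LF}$ counts ergodic invariant line fields on the Julia set, and $n_P$ counts cycles of parabolic petals.
\item The factor of a cycle of petals attracting a single critical grand orbit is a point. So is that of a Siegel disk meeting no critical orbit.
\item In a stable family, the parameters having a neighborhood of quasiconformally conjugate maps are dense.
\end{itemize}
These facts apply over a cyclic schema by passing to the first return map. Geometrically finite polynomials have Julia sets of zero area \cite{Mc2}.

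The next lemma adds a surgery to the argument of Douady and Hubbard for degree two.

\begin{lem}\label{lem-nilf}
Let $f\in\cR$, and let $T_0$ be a cycle of $T$ carrying exactly one free critical point. If the continuation over $T_0$ is not stable at $f$, then its Julia set carries no invariant line field.
\end{lem}

\begin{proof}
Suppose it carries one. Take $g_n\to f$ whose continuations over $T_0$ have indifferent cycles. These continuations are not hyperbolic, so the free critical point does not escape. By \cite[\S II.7]{DH}, their straightenings $Q_n$ subconverge to some $Q\in\cC(T_0)$ that is quasiconformally conjugate to the renormalization of $f$ over $T_0$. So $Q$ has an invariant line field. Put $m=\dim\poly(T_0)$. Then $m-1$ of the $m$ critical points of $Q$ lie in attracting basins.

Choose compact sets $E\subset\Int E'$ in these basins, with $Q(E')\subset\Int E$, such that $\Int E$ contains the attracting cycles and the attracted critical points. Let $\eta$ be a smooth function supported in $E'$ and equal to $1$ near $E$. Choose $Q^*$ very close to $Q$ whose attracted critical points are simple and have infinite orbits and distinct grand orbits. For $Q'$ near $Q$, put
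\[
 \hat Q'=Q'+\eta\,(Q^*-Q') .
\]
This map is quasiregular. It is holomorphic off $E'\setminus E$, and every orbit visits that set at most once. So it is conjugate, with uniformly bounded dilatation, to some $S(Q')\in\poly(T_0)$.

The map $S(Q)$ has an invariant line field, and its attracting basins give $m-1$ further moduli. Its quasiconformal class therefore has dimension $m$ and is open. Every limit of $S(Q_n)$ belongs to this class, so $S(Q_n)$ does too for large $n$. But $S(Q_n)$ has an indifferent cycle. This cycle would persist on an open subset of $\poly(T_0)$, which is impossible.
\end{proof}

\begin{prop}\label{prop-conti}
The map $\chi$ is continuous at $f\in\cR$ in each of the following cases:
\begin{enumerate}
\item $f$ is regular and all its critical ratios equal $1$;
\item $f$ has no interacting pair.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f_n\to f$ in $\cR$, and take $\psi_n\to\psi_\infty$ and $P_\infty$ as in Lemma~\ref{lem-limit}. We must show that $P_\infty=\chi(f)$. Restrict the Beltrami coefficient of $\psi_\infty$ to the filled Julia set of the renormalization. Spread it by pullback, and extend it by zero, to an $f$-invariant coefficient $\beta$. Compact subsets of attracting basins persist under perturbation, so $\beta=0$ on these basins.

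We claim that $\beta$ is supported on parabolic basins with a single critical grand orbit and on preimages of Siegel disks meeting no critical orbit. In case (i) this is clear. In case (ii), consider a cycle $T_0$ of $T$ together with the vertices that fall into it.

Suppose first that the continuation over $T_0$ is stable at $f$. Its filled Julia set then moves by quasiconformal maps of the plane with dilatation tending to $1$, so its area is continuous. With upper semicontinuity, this shows that the area of $C_f(w)\setminus C_{f_n}(w)$ tends to $0$ for $w\in T_0$. Now $\bar\partial\psi_n=0$ a.e.\ on $C_{f_n}(w)$, and $\bar\partial\psi_n\to\bar\partial\psi_\infty$ weakly in $L^2$. So $\beta=0$ over $T_0$, and by invariance also over the vertices falling into $T_0$.

Suppose next that it is not stable. Then $T_0$ carries a free critical point. As there is no interacting pair, this is the only free critical point over the vertices under consideration. So a parabolic basin contains no other critical point. If there is a Siegel disk, the free critical orbit accumulates on its boundary, and no critical orbit enters it. Finally, $\beta=0$ on the Julia set by Lemma~\ref{lem-nilf}. This proves the claim.

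The corresponding Teichm\"uller factors are points. Hence, for $0\le t\le1$, the deformation of $f$ by $t\beta$ is affinely conjugate to $f$. Normalize the solutions $\varphi_t$ of the Beltrami equations by $\varphi_t(z)=z+o(1)$ at infinity. By continuity in $t$, each $\varphi_t$ commutes with $f$, and so it is the identity on the basin of infinity. Then $\psi_\infty\circ\varphi_1^{-1}$ is a hybrid conjugacy onto $P_\infty$ that respects external markings. Thus $P_\infty=\chi(f)$.
\end{proof}

\section{Perturbations of geometrically finite polynomials}\label{sec-perturb}

Let $f\in\cR$ be regular. Mark its critical points $c_1,\dots,c_{d-1}$. Also mark one point $x_j$ on each cycle in $J(f)$ that is parabolic or meets a critical orbit, and let $s_j$ be its period. Polynomials near $f$ with such markings form an analytic space of pure dimension $d-1$, finite over $\poly(d)$. We consider the following functions on it, which we call \emph{relations}.
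\begin{itemize}
\item For each $c_i\in J(f)$, with $f^{k}(c_i)=x_j$: the function $g^{k}(c_i)-x_j$.
\item For each parabolic cycle, with multiplier $e^{2\pi ip/q}$ and $\nu$ cycles of petals: the function $(g^{s_j})'(x_j)-e^{2\pi ip/q}$, and the coefficients of $(z-x_j)^{lq+1}$ in $g^{s_jq}$ for $1\le l<\nu$.
\end{itemize}
Let $N$ be the number of relations and $Y$ their common zero set. On $Y$ near $f$, each parabolic cycle keeps its multiplier and its number of petals. So the critical points in the Fatou set stay in their basins, and the others stay preperiodic. By Proposition~\ref{prop-local}, these maps are regular elements of $\cR$.

The following dimension count is all the transversality we need.

\begin{lem}\label{lem-release}
\begin{enumerate}
\item For each relation $u$ there is a holomorphic disk $t\mapsto f_t$, with $f_0=f$, on which $u\not\equiv0$ and all other relations vanish.
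\item Arbitrarily near $f$, the set $Y$ contains maps whose critical points in the Fatou set are simple and have distinct grand orbits.
\end{enumerate}
\end{lem}

\begin{proof}
The family $Y$ is stable near $f$, since every critical orbit is normal in the parameter. So a generic point $g$ of each irreducible component has a neighborhood in $Y$ that lies in its quasiconformal class. Let $n_F$ be the number of critical points in the Fatou set. Since $n_{LF}=0$,
\[
 d-1-N\le\dim_gY\le n_{AC}-n_P\le n_F-n_P=d-1-N .
\]
Equality holds throughout, and $n_{AC}=n_F$ gives (ii). Every component through $f$ of the zero set of the relations other than $u$ has dimension at least $d-N$. So $u$ does not vanish identically on it, which gives (i).
\end{proof}

We say that the disk in (i) \emph{releases} $u$.

\begin{prop}\label{prop-perturb}
Let $f\in\cR$ be regular with an interacting pair. Arbitrarily near $f$ there is a regular map in $\cR$ with a non-degenerate parabolic cycle, one of whose critical ratios is not a root of unity.
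\end{prop}

\begin{proof}
We work over the cycle of $T$ carrying the pair and the vertices that fall into it. All cycles and critical points below are taken there. Each step replaces $f$ by an arbitrarily close map that still has two free critical points. The relations of outer critical points are never released. Each new map is geometrically finite with no inner critical point escaping, so it is a regular element of $\cR$ by Proposition~\ref{prop-local}.

\emph{Step 1: removing degenerate cycles.} Suppose a parabolic cycle has $\nu\ge2$ cycles of petals. We call their basins the \emph{old basins}. Release its last relation, the one with $l=\nu-1$. In a linear coordinate centered at $x_j$, the map $R_t=f_t^{s_jq}$ satisfies
\[
 R_t(z)=z+z^{(\nu-1)q+1}\prod_{l=1}^q(z-y_l)\,\bigl(1+o(1)\bigr)\qquad\text{as }(t,z)\to0 .
\]
The points $y_l=e^{2\pi il/q}y\,(1+o(1))$ belong to one new cycle, and
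\[
 R_t'(y)=1+qy^{\nu q}(1+o(1)).
\]
After a branched base change, $y$ is a nonconstant holomorphic function of $t$. Let $t\to0$ with $y^{\nu q}<0$. Then $f_t$ has $\nu-1$ cycles of petals at $0$, and the new cycle is attracting.

We claim that, along a subsequence, each of these $\nu$ basins absorbs all compact subsets of one old basin. For a petal, let $\Psi_t$ be the inverse Fatou coordinate on its maximal right half-plane. For the attracting cycle, let $\Psi_t$ be the inverse Koenigs coordinate on its maximal disk, composed with a multiple of $\zeta\mapsto\exp(\zeta\log R_t'(y))$. In both cases we normalize so that $\Psi_t(0)$ is a critical point of $R_t$ on the boundary. The domains converge to $\{\re\zeta>0\}$ and the maps are uniformly bounded. A limit $\Psi_*$ satisfies $\Psi_*(\zeta+1)=R_0(\Psi_*(\zeta))$.

The point $\Psi_*(1)$ lies in an old basin, because all other critical points keep their behavior. So $\Psi_*$ is nonconstant and takes values in that basin. Composed with the Fatou coordinate, it induces a nonconstant self-map of $\C/\Z$, which is onto by Picard's theorem. Hence every orbit in that basin enters the image of $\Psi_*$, and the claim follows.

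The $\nu$ new basins are disjoint, so they absorb distinct old basins, and therefore all of them. Thus $f_t$ is geometrically finite and $\nu$ has dropped by one. If $\nu\ge3$, at least two free critical points remain.

Let $\nu=2$, and suppose one old basin contains at least two critical points. We arrange for it to stay parabolic. Let $z_0$ be a unit attracting direction in it, and take $y^q=-\tau z_0^q$ with $\tau>0$. On a small thin sector around the positive axis of $\zeta=z/z_0$,
\[
 R_t(z)/z=1-\zeta^q(\zeta^q+\tau)(1+o(1)).
\]
The argument of $\zeta^q(\zeta^q+\tau)$ lies between $q\arg\zeta$ and $2q\arg\zeta$. So one fixed sector is mapped into itself, with decreasing modulus, for all small $\tau$. It lies in the parabolic basin, as required.

If $\nu=2$ and each old basin contains just one critical point, choose $t$ instead so that $R_t'(y)$ is a root of unity. There are then two parabolic cycles, and only these two critical points are available for them. So both cycles are non-degenerate, and both critical points are free.

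Repeating this step, we may assume that all parabolic cycles are non-degenerate.

\emph{Step 2: creating a parabolic cycle.} Suppose there is none. Then the members $c,c'$ of the pair are preperiodic to repelling cycles, and $c$ lies over a periodic vertex. Release the relation of $c$. The continuation over the cycle of $T$ is not stable along this disk, since $c$ does not stay preperiodic. So it has a non-persistent parabolic cycle for some arbitrarily small $t$. Only $c$ can be attracted by this cycle, so the cycle is non-degenerate. The point $c'$ stays preperiodic and free.

\emph{Step 3: attracting a second critical point.} Suppose every parabolic basin contains just one critical point. Fix such a basin, with critical point $c$, and let $c'$ be another free critical point. If $c'\in J(f)$, release its relation. Otherwise release the multiplier of the parabolic cycle attracting $c'$.

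Take a point $a$ in the immediate basin of the first cycle, off the orbit of $c$. For small $t$, the point $a$ stays in this basin, and no critical orbit except possibly that of $c'$ contains it. We claim that $c'$ is mapped to $a$ by the continuation for some arbitrarily small $t$.

If not, all iterated preimages of $a$ under the continuation move holomorphically. By the $\lambda$-lemma, so does the Julia set. This is impossible if a multiplier was released. If the relation $u=f_t^k(c')-x_j$ was released, choose preimages $a_l(t)$ of $a$ with $a_l(0)\to x_j$. Then $a_l(t)\to x_j(t)$ locally uniformly. The functions $f_t^k(c')-a_l(t)$ have no zeros and converge to $u$, which has an isolated zero. This contradicts Hurwitz's theorem and proves the claim.

At the parameter found, every critical point is preperiodic or lies in a persistent basin. So the map is geometrically finite.

\emph{Step 4: adjusting the ratio.} Now a non-degenerate parabolic cycle attracts two critical points. By Lemma~\ref{lem-release}(ii), we may assume that their ratio is not $1$. This ratio is a cross-ratio of four punctures of the attracting cylinder. A small quasiconformal deformation supported in the basin stays in $Y$ and moves the ratio to any prescribed nearby value. We choose a value that is not a root of unity.
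\end{proof}

\section{Discontinuity}

\begin{proof}[Proof of the Main Theorem]
The continuity statement in (ii) is Proposition~\ref{prop-conti}(i).

Suppose that a non-degenerate parabolic cycle of the regular map $f$ has a critical ratio that is not a root of unity. Release its multiplier. The multiplier is an open map on this disk, so for every $\Lambda$ the disk contains a sequence $f_n\to f$ of phase $\Lambda$.

Let $\Lambda$ be small. By Lemma~\ref{lem-koenigs}, the critical points in the basin of this cycle are mapped, within a bounded time, into the immediate basin of the new attracting cycle. That immediate basin lies in the filled Julia set of the continuation. All other critical points stay preperiodic or stay in their basins. So $f_n\in\cR$ for large $n$, by Proposition~\ref{prop-local}. By Theorem~\ref{thm-key}, $\chi(f_n)$ does not converge to $\chi(f)$. This proves (ii).

Having no interacting pair is an open condition on $\cR$, so the ``if'' part of (i) follows from Proposition~\ref{prop-conti}(ii). If a regular map has an interacting pair, then Proposition~\ref{prop-perturb} and (ii) give discontinuity points arbitrarily near it. This proves (i).
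\end{proof}

Corollary~\ref{cor-closure} follows at once from (i).

\begin{proof}[Proof of Corollary~\ref{cor-curve}]
The set $\cR$ contains a Misiurewicz map \cite[\S10]{In2}. By Proposition~\ref{prop-perturb}, it contains a map $f$ with a non-degenerate parabolic cycle attracting both critical points, whose ratio is not a root of unity. All other cycles of $f$ are repelling. Let $Z$ be the algebraic curve on which this cycle keeps its multiplier. Since the ratio can be varied, we may assume that $f$ is a smooth point of $Z$.

The multipliers of the fixed points determine a cubic polynomial up to affine conjugacy. So some repelling fixed point of $f$ has a multiplier that is nonconstant along $Z$. Let $\mu$ be its value at $f$. A branch of $\Per_1(\mu)$ through $f$ is then not contained in $Z$. This branch contains sequences $f_n\to f$ of every phase $\Lambda$. For small $\Lambda$ they lie in $\cR$, by Lemma~\ref{lem-koenigs} and Proposition~\ref{prop-local}. Theorem~\ref{thm-key} completes the proof.
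\end{proof}

\begin{thebibliography}{MSS}

\bibitem[DH]{DH} A.~Douady and J.~H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem[Ep]{Ep} A.~Epstein, unpublished manuscript, described in the introduction of \cite{In2}.

\bibitem[GM]{GM} L.~Goldberg and J.~Milnor, \emph{Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 51--98.

\bibitem[In1]{In1} H.~Inou, \emph{Extending local analytic conjugacies}, Trans. Amer. Math. Soc. \textbf{363} (2011), 331--343.

\bibitem[In2]{In2} H.~Inou, \emph{Combinatorics and topology of straightening maps II: Discontinuity}, arXiv:0903.4289.

\bibitem[IK]{IK} H.~Inou and J.~Kiwi, \emph{Combinatorics and topology of straightening maps I: Compactness and bijectivity}, Adv. Math. \textbf{231} (2012), 2666--2733.

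\bibitem[IM1]{IM1} H.~Inou and S.~Mukherjee, \emph{Discontinuity of straightening in anti-holomorphic dynamics: I}, arXiv:1605.08061.

\bibitem[IM2]{IM2} H.~Inou and S.~Mukherjee, \emph{Discontinuity of straightening in anti-holomorphic dynamics: II}, arXiv:2010.01129.

\bibitem[Ka]{Ka} A.~Kapiamba, \emph{Non-degenerate near-parabolic renormalization}, arXiv:2210.06647.

\bibitem[Ki]{Ki} J.~Kiwi, \emph{Rational laminations of complex polynomials}, Contemp. Math. \textbf{269} (2001), 111--154.

\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[Mc1]{Mc1} C.~McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Stud. 135, Princeton Univ. Press, 1994.

\bibitem[Mc2]{Mc2} C.~McMullen, \emph{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. \textbf{75} (2000), 535--593.

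\bibitem[MS]{MS} C.~McMullen and D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III: The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. \textbf{135} (1998), 351--395.

\bibitem[SW]{SW} W.~Shen and Y.~Wang, \emph{Primitive tuning via quasiconformal surgery}, arXiv:2010.05199.

\bibitem[Sh]{Sh} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

\end{thebibliography}

\end{document}
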